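\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Kt}{\mathrm{Kt}}
\newcommand{\IK}{\mathrm{IK}}
\newcommand{\dia}{\lozenge}
\newcommand{\bx}{\square}
\newcommand{\dpt}{\mathrm{depth}}
\newcommand{\hgt}{\mathrm{height}}

\title{The Border of Decidability for Scott--Lemmon Tense Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Scott--Lemmon axiom $\dia^h\bx^i p\to\bx^j\dia^k p$ can be added to a
display or nested sequent calculus as a structural rule without losing
cut-elimination. We ask when the resulting logic is decidable. If $h+j<i+k$ or
$h+i=j+k$, we show that the extensions of $\K$ and of tense logic $\Kt$ by the
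axiom have the finite model property. The first result holds for every finite
set of such axioms. Over serial frames it extends to all path-lengthening
reduction principles, in any number of future and past modalities. In the other
direction, if $i,k\geq1$, $h+i\neq j+k$ and $\max(h,j)\geq6(i+k)$, then both
extensions are undecidable, as are their intuitionistic and bi-intuitionistic
counterparts in the style of Simpson and Ewald. Thus, for fixed $i,k\geq1$ and
all but finitely many pairs $(h,j)$, the classical logic is decidable exactly
when $h+i=j+k$. For $i=k=1$ we settle every case but one. A band of exponents
between the two regions remains open.
\end{abstract}

\section{Introduction}

A proof calculus for modal logic should absorb new axioms without losing
cut-elimination, and it should support a backward search that terminates.
Display calculi meet the first demand for a large class of tense axioms, each
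of which becomes a structural rule~\cite{Kracht}. The second demand is much
harder to meet.

Gor\'e, Postniece and Tiu~\cite{GPT10} designed shallow and deep nested calculi
for bi-intuitionistic tense logic with both aims in view, and left the
treatment of further modal axioms open. For classical tense
logic~\cite{GPT11}, they gave a cut-free shallow calculus for every
Scott--Lemmon axiom~\cite{LS}
\[
G(h,i,j,k):\qquad \dia^h\bx^i p\to\bx^j\dia^k p ,
\]
and deep calculi without structural rules for some of them. Proof search for
these extensions was again left open. The family contains $T$, $D$, $B$, $4$,
$5$, density and confluence, and is a standard test for modular proof systems.
Before looking for terminating search, one needs to know which of its members
give decidable logics.

The literature answers this for special shapes. Over K4, all these axioms give
the finite model property~\cite{Zak}. Over $\K$, the universal Horn cases are
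decidable~\cite{Gabbay,MO}, and Fine's theorem on uniform formulae~\cite{Fine}
covers $h+i=j+k$ in the presence of seriality. Even the case $h=k=0$ is a
well-known problem~\cite{WZ}. Undecidable logics of simple first-order frame
classes exist~\cite{HS}, but their conditions were designed for the purpose.

Nearest to our positive results are two papers on the axioms with $h=k=0$ and
$j<i$. Ostropolski-Nalewaja and Lyon~\cite{OL} study their decidability using
the chase, and Knudstorp~\cite{Knud} proves the finite model property for each
of them. Neither treats past modalities or confluence.

Call $G(h,i,j,k)$ \emph{growing} if $h+j<i+k$, and \emph{balanced} if
$h+i=j+k$. We prove the following, for both $\K$ and $\Kt$.
\begin{itemize}
\item \textbf{Growing axioms:} every finite set of growing axioms gives the
finite model property. Over serial frames, so does every finite set of growing
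multimodal tense reduction principles.
\item \textbf{Balanced axioms:} every balanced axiom gives the finite model
property.
\item \textbf{Dichotomy:} if $i,k\geq1$ and $\max(h,j)\geq 6(i+k)$, the logic
is decidable if and only if the axiom is balanced.
\item \textbf{Confluence axioms:} if $i=k=1$ and $\{h,j\}\neq\{0,2\}$, the
logic is undecidable if and only if $h\neq j$ and $h+j\geq3$.
\end{itemize}
The undecidability results carry over to the intuitionistic and
bi-intuitionistic calculi obtained from the system $\mathbf{LBiKtE}$
of~\cite{GPT10}. The classification is not complete, and
Section~\ref{sec:ext} lists what is left.

Several ingredients have precedents. Precision that falls with distance from
the root appears in~\cite{Fine,Knud}, and our use of ranks resembles the heights
of match-bounded rewriting~\cite{GHW}. The balanced case adapts the
level-by-level constructions of~\cite{Fine,GS}. The undecidability proofs use a
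form of the spy-point technique~\cite{BS}, together with the chase.

\section{Forks and Wires}

Modal formulae use $\dia$ and $\bx$, and tense formulae add the converse
operators $\blacklozenge$ and $\blacksquare$. Both are interpreted in Kripke
frames $(W,R)$. A \emph{path} follows edges forwards. A \emph{walk} may follow
them in either direction, and its \emph{shape} is its sequence of directions.

Fix exponents $h,i,j,k\geq0$. A pair $(y,z)$ is a \emph{fork} with \emph{apex}
$x$ if $xR^hy$ and $xR^jz$. We also regard a fork as a walk from $y$ to $z$,
with $h$ backward steps followed by $j$ forward steps. A \emph{wire} from $y$
to $z$ is a walk with $i$ forward steps, leading to its \emph{top}, followed by
$k$ backward steps. A frame validates $G=G(h,i,j,k)$ iff every fork has a wire,
and we then call it a \emph{$G$-frame}. Exchanging $(h,i)$ with $(j,k)$ does
not change this condition. An axiom is growing iff its wires are longer than
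its forks.

By Sahlqvist's theorem, the normal extensions $\K\oplus\Gamma$ and
$\Kt\oplus\Gamma$ by a set $\Gamma$ of these axioms are complete for the frames
validating $\Gamma$. For finite $\Gamma$, the finite model property implies
decidability. See~\cite{BRV} for both facts. It follows that $\Kt\oplus\Gamma$
is conservative over $\K\oplus\Gamma$. So we prove positive results for $\Kt$
and negative ones for $\K$.

\begin{lemma}\label{lm:serial}
Let $i,k\geq1$. In a $G$-frame, the end of every path of length $\max(h,j)$ has
a successor. Hence an infinite path starts at the top of every wire of a fork.
\end{lemma}
\begin{proof}
The points at distances $h$ and $j$ along the path form a fork. One of them is
the end of the path, and both have successors on the wire. The top of a wire,
and each of its descendants, ends a path of length $\max(h,j)$.
\end{proof}

\section{Finite Models for Growing Axioms}\label{sec:grow}

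We attach to each world a rank, which changes by at most one along an edge. An
edge is required to be correct only up to a precision that falls as the rank
rises. A fork in such a model is only approximately real, so its ends may have
no real wire. But a wire is longer than a fork, so it can climb above every
edge of the fork, and the error can be left on its highest edge.

Fix a finite non-empty set $\Gamma$ of growing axioms, and let $\ell$ be the
largest value of $i+k$ in $\Gamma$. Let $\mathfrak M$ be a model on a frame for
$\Gamma$, in which a tense formula $A$ of modal depth $d$ holds at $u_0$. We
call the points, edges and walks of $\mathfrak M$ \emph{real}. Write $\dpt(u)$
for the supremum of the lengths of paths ending at $u$, and $\hgt(u)$ for that
of paths starting at $u$. A point is \emph{inner} if both are at least $\ell$.

\begin{lemma}\label{lm:inner}
If a fork has inner ends, then its wires consist of inner points. Every inner
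point has an inner successor.
\end{lemma}
\begin{proof}
Each point of a wire is reachable from one of its ends, so has depth at least
$\ell$. If $i,k\geq1$, its height is infinite by Lemma~\ref{lm:serial}.
Otherwise the wire is a path, and each of its points reaches an end.

For the second claim, let $y$ be inner and take any axiom of $\Gamma$. If
$i,k\geq1$, then $y$ has a successor, which has infinite height by
Lemma~\ref{lm:serial}. Otherwise we may assume $k=0$. Choose $x$ with $xR^hy$.
Then $\hgt(x)\geq\ell+h$, so there is $z$ with $xR^jz$ and
$\hgt(z)\geq\ell+h-j$. The axiom gives a path of length $i>j$ from $y$ to $z$.
Its second point has height at least $\ell+h-j+i-1\geq\ell$.
\end{proof}

Put $u\equiv_0v$ if $u$ and $v$ agree on the atoms of $A$, on
$\min(\ell,\dpt)$ and on $\min(\ell,\hgt)$. Put $u\equiv_{n+1}v$ if
$u\equiv_0v$ and every successor (predecessor) of either point is
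$\equiv_n$-equivalent to a successor (predecessor) of the other. These
equivalences have finite index and become finer as $n$ grows. The relation
$\equiv_d$ preserves the subformulae of $A$. If $u\equiv_nv$, every walk from
$u$ of length at most $n$ can be \emph{transferred} to a walk from $v$ of the
same shape, the $s$-th points being $\equiv_{n-s}$-equivalent.

\begin{definition}
Put $T=d+2\ell$ and $\pi(x)=d+2\ell(2T-x)$. The worlds of $\mathfrak M'$ are
the pairs $(n,u)$, with \emph{rank} $0\leq n\leq T$, such that
\begin{equation}\label{eq:adm}
\dpt(u)<\ell\ \Rightarrow\ n\leq d+\dpt(u),\qquad
\hgt(u)<\ell\ \Rightarrow\ n\leq d+\hgt(u).
\end{equation}
Atoms of $A$ hold at $(n,u)$ as they do at $u$. There is an edge from $(m,u)$
to $(n,v)$, of \emph{level} $m+n$, if $|m-n|\leq1$ and either
\begin{itemize}
\item $m=n=T$, in which case the edge is \emph{free}; or
\item $u'Rv'$ for some $u'\equiv_{\pi(m+n)}u$ and $v'\equiv_{\pi(m+n)}v$.
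\end{itemize}
\end{definition}

Every real edge gives an edge of $\mathfrak M'$ between worlds whose ranks
differ by at most one. Also, $u$ is inner whenever $(n,u)$ is a world with
$n\geq d+\ell$.

\begin{lemma}[Lifting]\label{lm:lift}
Let $(n_0,y_0),\dots,(n_f,y_f)$ be a walk in $\mathfrak M'$ with $f\leq\ell$,
all of whose edges have level at most $x<2T$. There is a real walk
$y_0=y_0',\dots,y_f'$ of the same shape with $y_s'\equiv_{\pi(x)-s}y_s$.
\end{lemma}
\begin{proof}
The edge after $y_s$ is witnessed by real neighbours $u'\equiv_{\pi(x)}y_s$ and
$v'\equiv_{\pi(x)}y_{s+1}$. By induction $y_s'\equiv_{\pi(x)-s}u'$, so the step
from $u'$ to $v'$ transfers to $y_s'$.
\end{proof}

\begin{lemma}\label{lm:frame}
The frame of $\mathfrak M'$ validates $\Gamma$.
\end{lemma}
\begin{proof}
Take an axiom of $\Gamma$, and put $f=h+j$ and $g=i+k$, so that $f<g\leq\ell$.
Consider a fork from $(r,y)$ to $(r',z)$. Ranks change by at most one at each
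step, so
\begin{equation}\label{eq:level}
|r-r'|\leq f,\quad\text{and every edge of the fork has level at most }r+r'+f-1.
\end{equation}

\emph{Case 1: the fork has no free edge.} Put
$e=\pi(\min(r+r'+f-1,\,2T-1))$. By Lemma~\ref{lm:lift} there is a real fork
$(y,z')$ with $z'\equiv_{e-f}z$. Take a real wire $y=w_0,\dots,w_g=z'$.
Transferring its reverse to $z$ gives a real walk $w_0',\dots,w_g'=z$ of the
same shape, with $w_s'\equiv_{e-f-g}w_s$ for all $s$.

Put $n_s=\min(r+s,\ r'+g-s,\ T)$, so that $n_0=r$ and $n_g=r'$. Since
$|r-r'|<g$, there is an integer $0\leq t<g$ with
$(r'-r+g)/2-1\leq t\leq(r'-r+g)/2$. We claim that
\[
(n_0,w_0),\dots,(n_t,w_t),\ (n_{t+1},w'_{t+1}),\dots,(n_g,w'_g)
\]
is the required wire.

First, these pairs satisfy \eqref{eq:adm}. That condition is invariant under
$\equiv_0$, so it suffices to consider $(n_s,w_s)$. The point $w_s$ is reached
from $y$ by a path of length $s$, or from $z'$ by a path of length $g-s$. In
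the first case $\dpt(w_s)\geq\dpt(y)+s$ and $n_s\leq r+s$, so the depth
condition passes from $(r,y)$ to $(n_s,w_s)$. The second case is symmetric. If
$i,k\geq1$, then $\hgt(w_s)$ is infinite. Otherwise the wire is a path, and the
height condition passes to $w_s$ from the end of that path in the same way.

Second, all steps are real except possibly the one from $t$ to $t+1$. The
numbers $r+t$ and $r'+g-t-1$ differ by at most one and have sum $r+r'+g-1$. If
this sum is at least $2T$, the step is a free edge. Otherwise these two numbers
are $n_t$ and $n_{t+1}$. The level of the step is then at least $r+r'+f$, so
the precision required is at most $e-2\ell\leq e-f-g$. The real neighbours
$w_t$ and $w_{t+1}$ witness the edge.

\emph{Case 2: the fork has a free edge.} All its ranks exceed $T-\ell$, so all
its points are inner. By \eqref{eq:level}, $(T-r)+(T-r')<g$. It suffices to
find real walks through inner points that follow the first $T-r$ steps of the
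shape of a wire from $y$, and the first $T-r'$ steps of the reverse shape from
$z$. We give them increasing ranks, so that both end at rank $T$, and complete
the wire with free edges.

By symmetry we treat $z$. Put $b=T-r'$. The part of the fork from $z$ to the
nearest free edge has length at least $b$, and lifts to a real walk from $z$
through inner points. If $b\leq j$, this gives $b$ backward steps from $z$.
Take $\min(b,k)$ forward steps from $z$, using Lemma~\ref{lm:inner}. Then
supply any backward steps needed by retracing them and continuing along the
lifted walk. If $b>j$, the lifted walk gives an inner point $x'$ with $x'R^jz$.
By Lemma~\ref{lm:inner} there is an inner $y'$ with $x'R^hy'$, and a wire of
inner points for the real fork $(y',z)$. Follow it from $z$ for $b$ steps.
\end{proof}

\begin{theorem}\label{thm:grow}
For every finite set $\Gamma$ of growing Scott--Lemmon axioms,
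$\Kt\oplus\Gamma$ and $\K\oplus\Gamma$ have the finite model property.
\end{theorem}
\begin{proof}
We show that $(n,u)$ and $u$ agree on every subformula of $A$ of modal depth at
most $d-n$, by induction on the subformula. Consider $\dia B$, so that $n<d$.
If $uRv$ and $B$ holds at $v$, then $(n+1,v)$ is a world, is a successor of
$(n,u)$, and satisfies $B$. Conversely, suppose that $B$ holds at a successor
$(m,v)$. Then $m\leq n+1$, so $B$ holds at $v$. The edge is not free, so
$u'Rv'$ for some $u'\equiv_du$ and $v'\equiv_dv$. Hence $\dia B$ holds at $u$.
The case of $\blacklozenge$ is symmetric. Thus $A$ holds at $(0,u_0)$.

The worlds, edges and valuation of $\mathfrak M'$ depend only on ranks and
$\equiv_{\pi(0)}$-classes. Identifying $(n,u)$ with $(n,v)$ whenever
$u\equiv_{\pi(0)}v$ therefore gives a finite model of $A$. Its frame validates
$\Gamma$ by Lemma~\ref{lm:frame}.
\end{proof}

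\section{Finite Models for Balanced Axioms}

A balanced axiom may shorten walks, but it respects a division of the frame
into levels.

\begin{theorem}\label{thm:bal}
If $G$ is balanced, then $\Kt\oplus G$ and $\K\oplus G$ have the finite model
property.
\end{theorem}
\begin{proof}
Let $A$, of modal depth $d$, hold at $u_0$ in a model on a $G$-frame $(W,R)$.
Pass to $W\times\mathbb Z$, with an edge from $(u,n)$ to $(v,n+1)$ whenever
$uRv$, and call $n$ the level of $(u,n)$. This is a $G$-frame because $G$ is
balanced, and $A$ holds at $(u_0,0)$.

If $i=0$ or $k=0$, let $U$ consist of the points with levels in $[-d,d]$. If
$i,k\geq1$, include all their descendants as well. In both cases $U$ is a
$G$-frame, and $A$ still holds at $(u_0,0)$.

Define an equivalence on $U$ as follows. The points above level $d+\max(h,j)$,
if there are any, form one class. Each has a successor in that class, by
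Lemma~\ref{lm:serial}. On the other levels, proceed downwards. Two points of
the same level are equivalent if they satisfy the same subformulae of $A$ in
$U$ and have successors in the same classes. There are finitely many classes.
Relate two classes if some of their members are related. The quotient map is a
bounded morphism for the forward relation, so the quotient validates the modal
formula $G$.

A point of level $n\leq d$ and its class agree on the subformulae of $A$ of
modal depth at most $d-n$. This is the usual induction for the least
filtration, which works in both directions and never reaches the exceptional
class. So $A$ holds in the quotient.
\end{proof}

\section{Scaffolds}\label{sec:scaffold}

In this section and the next, fix $G$ with $i,k\geq1$. A formula sees only a
bounded distance from the root, so an undecidability proof must force an
infinite computation within such a distance. We first isolate what is needed
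for this.

\begin{definition}
A \emph{scaffold} is a frame built from one point, the \emph{root}, by an
$\omega$-sequence of steps of two kinds.
\begin{itemize}
\item \emph{Growth} adds a new point as a child of an earlier visible point.
\item A \emph{join} takes a fork $(y,z)$ of visible points in the part built so
far, and adds a wire for it whose other points are new and distinct. We call
$y$ the \emph{sender} and $z$ the \emph{receiver}. The path from $y$ to the top
is the \emph{link}, and the path from $z$ to the top is the \emph{stem}.
\end{itemize}
Interior points of links are \emph{hidden}, and all other points are
\emph{visible}. The scaffold is \emph{bounded} if, for some $d$, every point is
reached from the root by a path of length at most $d$.
\end{definition}

No step adds an edge into an old point. We say that $y$ and $z$ \emph{meet} if,
for some $s\geq0$, paths of length $i-s$ from $y$ and $k-s$ from $z$ have a
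common end. The pair $(y,z)$ is \emph{near} if $y$ and $z$ meet, or $(y,z)$ is
a fork, or $i=k$ and $(z,y)$ is a fork.

\begin{definition}
Colour the visible points with finitely many colours. A pair is \emph{active}
if it has the colours of the sender and receiver of some join. The colouring is
\emph{faithful} if the following hold.
\begin{description}
\item[(C1)] If $u$ grows a child of colour $c$, so does every point of the same
colour as $u$.
\item[(C2)] The colours along a stem are determined by those of the sender and
receiver.
\item[(C3)] Every near active pair consists of the sender and receiver of a
join.
\item[(C4)] Whenever the sender and receiver of a join meet, $s=0$ and the path
from the receiver is the stem of that join.
\end{description}
\end{definition}

\begin{lemma}[Completion]\label{lm:completion}
A faithfully coloured scaffold $S$ extends to a $G$-frame $S^*$ with the
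following property. Suppose that $(y,z)$ is active, and that paths of length
$i$ from $y$ and $k$ from $z$ have a common end in $S^*$. Then $y$ and $z$ are
the sender and receiver of a join of $S$, and the second path is its stem.
\end{lemma}
\begin{proof}
In $\omega$ rounds, add a wire of new points for each fork that has none. The
union $S^*$ is a $G$-frame, and no new edge enters $S$.

Given the two paths, remove their longest common final segment, of length $s$
say, and let $v$ be the point where they now end. If $v\in S$, then $y$ and $z$
meet in $S$, and (C3) and (C4) give the claim.

Otherwise the paths enter $v$ by different edges. So $v$ is the top of an added
wire, for a fork $(y',z')$. Interior points of its link and stem have only one
parent, so one path contains the whole link and the other the whole stem.
Comparing lengths gives $s=0$, and either $(y,z)=(y',z')$, or $i=k$ and
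$(y,z)=(z',y')$. Thus $(y,z)$ is near in $S$, and is joined there by (C3). But
then $(y',z')$ already had a wire, a contradiction.
\end{proof}

Suppose now that some joins are \emph{marked} and carry numbers $n\geq1$, each
number being used at least once. From a visible point, walk backwards along
growth edges and stems. The \emph{source} of the point is the number of the
first marked join whose top is met, counting the point itself. It is $0$ if
there is no such join.

\begin{definition}
The marking is a \emph{tape} if the following hold.
\begin{description}
\item[(T1)] In a marked join with number $n$, the receiver has source $n-1$,
and the sender has a source $\rho(n)<n$ that depends only on $n$.
\item[(T2)] The positive integers are divided into consecutive finite
\emph{rows}, and each integer is a \emph{copy} or a \emph{spare}. The first row
has no copies, and $\rho$ maps the copies in each later row bijectively onto
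the preceding row. There are infinitely many spares.
\item[(T3)] The colours of the sender and receiver determine whether a join is
marked, and whether its number $n$ is a copy. Given also whether $\rho(n)$
begins a row, they determine whether $n$ does.
\end{description}
\end{definition}

\begin{theorem}\label{thm:reduction}
If there is a bounded scaffold with a faithful colouring and a tape, then
$\K\oplus G$ is undecidable.
\end{theorem}
\begin{proof}
We reduce the halting problem for two-counter machines started with empty
counters~\cite{Minsky}. The instructions are increments, decrements with a
branch on zero, and halt.

\emph{Values.} A value consists of an instruction, a flag \emph{done}, a token
in $\{0,1,2\}$, and a flag recording the beginning of a row. Let $V(0)$ have
the initial instruction, token $0$, and both flags unset. Define $V(n)$ from
$V(n-1)$ and $V(\rho(n))$ in two steps.
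\begin{enumerate}
\item Take the instruction and the flag \emph{done} from $V(n-1)$, and record
whether $n$ begins a row. If it does, update the instruction and then unset
\emph{done}. In this update, an increment moves on if \emph{done} is set and is
otherwise kept. A decrement takes its non-zero branch if \emph{done} is set and
its zero branch otherwise. Halt is kept.
\item The token is that of $V(\rho(n))$ if $n$ is a copy, and $0$ if $n$ is a
spare, with two exceptions that apply when \emph{done} is unset. An increment
of counter $c$ gives a spare the token $c$. A decrement of counter $c$ replaces
a copied token $c$ by $0$. Either exception sets \emph{done}.
\end{enumerate}
By (T2), the numbers of tokens $1$ and $2$ in each row are the contents of the
counters after the instructions completed so far. Each row completes one
instruction, except that an increment waits for a row with a spare. So the
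machine halts iff some $V(n)$ contains halt.

Give each visible point the value $V(n)$, where $n$ is its source. Its
\emph{label} is the pair of its colour and value. A grown point inherits the
value of its parent. By (C2), (T1) and (T3), the labels along a stem are a
function of the labels of the sender and receiver, and this function is
computable from the machine.

\emph{The formula.} Take atoms $X_\alpha$ and $Y_\alpha$ for every pair
$\alpha$ of a colour and a value. Let $B$ be the conjunction of these formulae:
\begin{itemize}
\item $X_{(c,v)}\to\dia X_{(c',v)}$, if points of colour $c$ grow children of
colour $c'$;
\item $X_\alpha\to\bx^iY_\alpha$;
\item $X_\beta\to\bx^s(\dia^{k-s}Y_\alpha\to X_{\beta_s})$ for $1\leq s\leq k$,
if the colours of $\alpha$ and $\beta$ are those of the sender and receiver of
a join, and $\beta_1,\dots,\beta_k$ are the resulting labels of the stem;
\item $\neg X_\alpha$, if $\alpha$ contains halt.
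\end{itemize}
Let $\alpha_0$ be the label of the root and $d$ the bound of the scaffold. Put
$A=X_{\alpha_0}\wedge\bigwedge_{n\leq d}\bx^nB$. The finitely many facts about
colours used here do not depend on the machine, so $A$ is computable from it.

Suppose that $A$ holds at a point of a $G$-frame. Following the steps of the
scaffold, we construct an edge-preserving map into this frame that sends the
root to that point, and each point labelled $\alpha$ to a point satisfying
$X_\alpha$. Every image is within $d$ steps of the image of the root, so
satisfies $B$. For growth, use the first clause. For a join, the images of the
sender and receiver form a fork, so they have a wire. The second and third
clauses give its stem the required labels. By the last clause, the machine does
not halt.

Conversely, suppose that the machine does not halt. In $S^*$, make $X_\alpha$
true exactly at the points of $S$ labelled $\alpha$, and $Y_\alpha$ exactly at
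their $R^i$-successors. The first clause holds everywhere by (C1), and the
third by Lemma~\ref{lm:completion}. The other two are immediate. So $A$ holds
at the root.
\end{proof}

\section{Scaffolds for Unbalanced Axioms}\label{sec:two}

Put $\gamma=j+k-h-i$. By symmetry we may assume $\gamma>0$ for an unbalanced
axiom. We give two constructions, one for small $h$ and one for large $h$.

Both are made of \emph{threads}, which are infinite paths whose points are
indexed by integer \emph{positions}. A join \emph{at position $q$} has as its
stem the part of the thread from $q-k$ to $q$. All other edges of a thread come
from growth. A \emph{tail} is a path grown from a thread point, its
\emph{base}. Its \emph{tip} is its last point, which is the base itself if the
tail has length zero. A tail point is coloured by the colour of its base and
its distance from it.

Each scaffold has a finite \emph{hub}, which is closed under ancestors and
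whose points have individual colours. Joins onto a thread with a sender in the
hub are called \emph{returns}, and they keep the scaffold bounded. Put
$L=\max(h,i,j,k)$. A near pair outside the hub is connected by a walk of length
at most $2L$ that avoids the hub, unless its nearness comes from a fork with
apex in the hub. The main task is to exclude such forks.

\subsection*{Reading backwards}

Here one thread reads its own past in reverse, turning round at the end of each
row.

\begin{lemma}\label{lm:back}
Suppose that $\gamma\geq3k$, and that $\gamma\geq h+3k$ if $i=k$. Then there is
a bounded scaffold with a faithful colouring and a tape.
\end{lemma}
\begin{proof}
Put $P=\gamma$ and $I=h+i$, so that $j=I+P-k$. Put $\beta=\lceil I/P\rceil$,
$s_0=0$ and $s_{m+1}=s_m+m+\beta+1$. There is one thread $H(q)$, $q\geq-I$,
starting at the root. The root and every $H(q)$ with $q\geq0$ carry a tail of
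length $h$. Let $y_0$ be the tip of the root's tail. The hub consists of this
tail and the points $H(q)$ with $q<0$. \emph{Stretch} $m$ consists of the
positions $s_mP\leq q<s_{m+1}P$, and the \emph{offset} of such a $q$ is
$q-s_mP$. The joins are:
\begin{itemize}
\item a return at $nP$ for each $n\geq1$, with sender $y_0$;
\item for $0\leq a<m$, a marked join at $(s_m+a+1)P-k$, whose sender is the tip
with base at $(s_m-a)P-k-I$;
\item for $1\leq a<m$, an auxiliary join at $(s_m+a+1)P-2k$, whose sender is
the tip with base at $(s_m-a+1)P-2k-I$.
\end{itemize}
The stems do not overlap, since $P\geq3k$. Call the last two kinds
\emph{readings}. The \emph{lag} of a reading is its position minus that of its
base. Successive readings in a stretch have lags $P+I,2P+I,\dots$ and strictly
decreasing bases.

\emph{Forks.} The root has a path of length $I$ to every $H(nP)$, $n\geq0$. So
the scaffold is bounded, and the root is an apex for every return. For the
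first reading of a stretch, the base is $I+P-k=j$ positions before the
receiver, and is an apex. Let a later reading be at $q'$ with base $x'$, and
let the preceding one be at $q$ with base $x$. Go from $x'$ along $H$ to $x$,
through the tail and link to $q$, and along $H$ to $q'-k$. This path has length
$(x-x')+I+(q'-k-q)=P+I-k=j$. So $H(x')$ is an apex.

\emph{The tape.} Number the marked joins in order. Row $m$ consists of the $m$
marked joins of stretch $m$. The first is a spare and the others are copies.
The base of the marked join with parameters $m,a$ lies in stretch $m-1$, at
offset
\[
(m-a)P-k+(\beta P-I),\qquad\text{where }0\leq\beta P-I<P .
\]
For $a\geq1$, its source is therefore the marked join with parameters
$m-1,\ m-1-a$. This gives (T1) and (T2). It also shows that all readings of
stretch $m$ have their bases in stretch $m-1$, so no tip other than $y_0$ is
used twice. Finally, a marked join is the last of its stretch iff its base has
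offset less than $2P-k$.

\emph{Colours.} Let $K$ be a large constant, fixed below. The points of stretch
$0$ have individual colours. For $q$ in stretch $m\geq1$, the colour of $H(q)$
records:
\begin{itemize}
\item $m$ and $s_m$ modulo $K$, and $q$ modulo $KP$;
\item the minimum of the offset and $2P$;
\item from the last marked join of the stretch onwards, the distance from that
join.
\end{itemize}
These data determine whether $H(q)$ is a receiver, and of which kind. They also
determine the colours that follow, once we know whether a marked join is the
last of its stretch, and the sender's colour tells us this. So (C1), (C2) and
(T3) hold.

\emph{Proof of (C3).} Let $(y,z)$ be near and active. Then $z$ is the receiver
of a join, say with sender $y^*$. If this is a return, then $y=y_0=y^*$.
Suppose it is a reading at $q$ in stretch $m$. The base of $y^*$ is in stretch
$m-1$ at position $2s_mP-q+c$, where $c$ depends only on the kind of reading.
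So the colour of $z$ determines this stretch and position modulo $K$, and the
base of $y$ agrees with that of $y^*$ in both residues.

The only point with a path of length $h$ to $y$ is its base, so $(y,z)$ has no
apex in the hub. If $i=k$, we must also exclude a path of length $h$ from the
hub to $z$. A path from the hub that contains the link of a reading also
contains its tail, so is longer than $h$. Any other path first reaches a
non-negative position of $H$ at a multiple of $P$, after at least one edge. It
then follows $H$ for at least $P-3k\geq h$ edges. Hence $y$ and $y^*$ are
connected outside the hub by a walk of length at most $4L$.

Define $\mathrm{col}(0)=0$, and $\mathrm{col}(q+1)=\mathrm{col}(q)+(-1)^m$ for
$q$ in stretch $m$. Give tail points the stretch and column of their base, and
hidden points those of their join. The columns of a reading and its base differ
by $|c|$. So every edge outside the hub changes the stretch and the column by
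an amount bounded independently of $K$. For large $K$, the bases of $y$ and
$y^*$ therefore lie in the same stretch and are fewer than $K$ positions apart.
Thus $y=y^*$.

\emph{Proof of (C4).} For this argument, give tail points the position of their
base, and hidden points the position of their sender. Positions then never
decrease along a path. The receiver $z$ of any join lies at least $j>i$
positions beyond its sender $y$. So a path of length at most $i$ from $y$ can
reach the position of $z$ only if it is a whole link. Thus $s=0$, and the common
end is the top of a join with sender $y$.

If the path from $z$ follows $H$, it is the stem. Otherwise it contains the
link of a reading, and so ends more than $k$ positions beyond $z$. This is
impossible if $y\neq y_0$, since $y$ has only one link. If $y=y_0$, the path
needs at least $k$ further edges to get from its last reading to a multiple of
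$P$, so it is too long.
\end{proof}

\subsection*{Reading forwards}

When $\gamma$ is small, there is no room to read backwards. Instead, a thread
reads another thread forwards, more slowly than it is itself extended. It is
kept at bounded distance from the root indirectly, by reading a companion
thread made of returns. This keeps it far enough from the hub.

\begin{lemma}\label{lm:forward}
Suppose that $\gamma>0$ and $h\geq4k-3$, and that $\gamma\geq k$ or
$h\geq3k+i-1$. Then there is a bounded scaffold with a faithful colouring and a
tape.
\end{lemma}
\begin{proof}
Let $e\geq0$ be the least multiple of $\gamma$ such that $Q=\gamma+e\geq k$.
Then $e\leq k-1$.

\emph{The hub.} We need a point $y_0$ to which some point has paths of lengths
$h$ and $h-e$. Grow a path of length $h$ from the root to a point $v_0$. Put
$c_0=0$, and $c_m=k+i+m\gamma$ for $m\geq1$. We construct points $v_m$ such
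that, whenever $c_m\leq n\leq h$, some point has paths of lengths $n$ and
$n-m\gamma$ to $v_m$.

Suppose $m\gamma<e$. Then $\gamma<k$, so $h\geq3k+i-1$ and $c_m\leq h-k$. Grow
separate paths of lengths $k$ and $i+(m+1)\gamma$ from $v_m$. Their ends form a
fork, by the property of $v_m$ for $n=h-k$. Join them, and let $v_{m+1}$ be the
top. There are paths of lengths $c_{m+1}\leq h$ and $k+i$ from $v_m$ to
$v_{m+1}$, so the property is maintained. Put $y_0=v_{e/\gamma}$. The hub is
the part built so far. Its joins satisfy (C3) because their colours are
individual. They satisfy (C4) because sender and receiver lie on separate
branches and have no other outgoing edges.

\emph{The threads.} Put
\[
D=2k-1,\qquad \tau=h-D,\qquad P=D+\gamma,\qquad q_n=\tau+i+nP,\qquad M=4L+1 .
\]
Then $\tau\geq2k-2$, $P\geq2k$ and $\tau+i+P-k=j$. For each $a\in\mathbb Z_M$
take threads $T_a(q)$ and $H_a(q)$, $q\geq0$, starting at $y_0$. The points
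$H_a(q)$ with $q\leq k$ are \emph{common} to all $a$. The threads are otherwise
disjoint, and each of their other points carries a tail of length $\tau$. For
every $a$ and every $n\geq1$ the joins are:
\begin{itemize}
\item a return on $T_a$ at $i+nQ$, with sender $y_0$;
\item a \emph{supply} join on $H_a$ at $q_n$, whose sender is the tip with base
$T_a(nD)$;
\item a marked join, with number $n$, on $H_a$ at $q_n+k$, whose sender is the
tip with base $H_{a+1}(k+nD)$.
\end{itemize}
Stems do not overlap. Since $k+nD\leq q_n$, the threads $H_a$ can be built in
parallel, with the $T_a$ extended as needed.

\emph{Forks.} The receiver of a return is reached from $y_0$ in $i+Q-k$ steps.
Since $h-e+i+Q-k=j$, the hub supplies an apex. An apex for the $n$-th supply
join is $T_a((n-1)D)$, and one for the $n$-th marked join is
$H_{a+1}(k+(n-1)D)$. In both cases the sender is reached in $D+\tau=h$ steps.
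For $n=1$, the receiver is reached along $H_a$ in $q_1-k=j$ steps. For $n>1$,
it is reached through the preceding tail and link of the same kind, in
$\tau+i+P-k=j$ steps. The returns keep the $T_a$ at bounded distance from the
root, and the supply joins then do the same for the $H_a$.

\emph{The tape.} Condition (T1) holds with
$\rho(n)=|\{n'\geq1: q_{n'}\leq nD\}|$. As $D<P$, we have $\rho(1)=0$, and
$\rho$ increases in steps of $0$ or $1$, each occurring infinitely often. Let
$n$ be a copy iff $\rho(n)>\rho(n-1)$, where $\rho(0)=0$. The first row is
$\{n\geq1:\rho(n)=0\}$, and each later row is the preimage under $\rho$ of the
one before. This gives (T2). The number $n$ begins a row iff $n=1$, or $n$ is a
copy and $\rho(n)$ begins a row.

\emph{Colours.} Let $K$ be a large constant, fixed below. Common points have
individual colours. Any other thread point is coloured by the name of its
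thread and by its position. The position is recorded exactly up to
$q_1+i+Q+k$, and modulo $KDPQ$ beyond that. The construction is periodic from
there on, so (C1) and (C2) hold. The number $n$ is a copy iff the base of its
sender lies fewer than $D$ positions beyond a marked join, so (T3) holds. For
supply and marked joins, the colours of the $n$-th sender and of the $n$-th
receiver each determine $n$ modulo $K$.

\emph{Distance from the hub.} Every path leaving the hub passes through $y_0$.
Let $\delta(v)$ be the length of a shortest path from $y_0$ to $v$. Clearly
$\delta(T_a(q))\geq\min(q,i)$. A path from $y_0$ to $H_a(q)$ either follows
$H_a$, or contains a tail and a link preceded by at least one edge. Since
$1+\tau+i\geq2k$ and $k+D\geq2k$, the base of every marked sender has
$\delta\geq2k$. This gives three bounds.
\begin{enumerate}
\item[(a)] Every marked sender has $\delta\geq2k+\tau>h$.
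\item[(b)] If $i=k$, every marked receiver has $\delta>h$. The path along $H_a$
has length $q_n>h$. The bases of all senders outside the hub have
$\delta\geq k$, so any other path has length at least $k+\tau+i=h+1$.
\item[(c)] For $n\geq2$, the $n$-th supply receiver has $\delta>j$. The path
along $H_a$ has length $q_n-k>j$. A path whose last link is a supply link has
length at least $1+\tau+i+P-k=j+1$. One whose last link is marked has length at
least $2k+\tau+i+P-2k=j+k$.
\end{enumerate}

\emph{Proof of (C3).} Let $(y,z)$ be near and active. If $y=y_0$, then $z$ is
the receiver of a return, and we are done. Otherwise $z$ is the $n$-th receiver
of a supply or marked join on some $H_a$, say with sender $y^*$. Also $y$ is
the $n'$-th sender of the same kind for $H_a$, with $n'\equiv n\pmod K$. The
first supply join has individual colours, so we may set it aside.

By (a) and (c), the pair $(y,z)$ has no apex in the hub. If $i=k$, then $h<j$,
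so by (b) and (c) the pair $(z,y)$ has none either. Thus $y$ and $y^*$ are
connected outside the hub by a walk of length at most $4L$. We show that
$|n-n'|$ is bounded independently of $K$. Taking $K$ above this bound gives
$y=y^*$.

Outside the hub all degrees are finite. So if the walk contains a common point,
both $n$ and $n'$ are bounded. Otherwise, give $T_a(q)$ the coordinates
$(a,q/D)$, and $H_a(q)$ the coordinates $(a,q/P)$. Give tail points the
coordinates of their base, and hidden points those of their join. The first
edge of a marked link sends $(a+1,\xi)$ to $(a,(P/D)\xi+O(1))$. Every other
edge keeps $a$ and changes $\xi$ by $O(1)$. Our walk begins and ends with the
same $a$, and has fewer than $M$ edges. So it crosses edges of the first kind
equally often in the two directions. Hence it changes $\xi$ by $O(1)$, as
required.

\emph{Proof of (C4).} Consider a supply or marked join on $H_a$. Since $M>k+1$,
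the receiver cannot reach the sender's thread, its tails, or the interiors of
their links within $k$ steps. So the path from the sender contains a whole
link. It must then be the sender's own link, and $s=0$. The path from the
receiver cannot leave $H_a$ and come back within $k$ steps, so it is the stem.

Finally, consider a return on $T_a$. The common end has $\delta\leq i-s$. The
receiver has position at least $i$, so its descendants on $T_a$ have
$\delta\geq i$, and all its other descendants have $\delta>i$. Thus $s=0$, the
common end is on $T_a$, and the path from the receiver is the stem.
\end{proof}

\section{Classification, Extensions and Proof Search}\label{sec:ext}

\begin{theorem}[Classification]\label{thm:main}
Let $G=G(h,i,j,k)$, and let $\Lambda$ be $\K\oplus G$ or $\Kt\oplus G$.
\begin{enumerate}
\item If $h+j<i+k$ or $h+i=j+k$, then $\Lambda$ has the finite model property
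and is decidable.
\item If $i,k\geq1$ and $\max(h,j)\geq6(i+k)$, then $\Lambda$ is decidable iff
it has the finite model property iff $h+i=j+k$.
\item If $i=k=1$ and $\{h,j\}\neq\{0,2\}$, then $\Lambda$ is undecidable iff
$h\neq j$ and $h+j\geq3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 follows from Theorems~\ref{thm:grow} and~\ref{thm:bal}. For the rest,
assume $\gamma>0$. By Theorem~\ref{thm:reduction}, $\Lambda$ is undecidable
whenever Lemma~\ref{lm:back} or Lemma~\ref{lm:forward} applies.

In part 2, Lemma~\ref{lm:forward} applies if $h\geq4k+i$. Otherwise
$j\geq6(i+k)$, so $\gamma>3k$. Then Lemma~\ref{lm:forward} applies if
$h\geq4k$. If $h<4k$, Lemma~\ref{lm:back} applies, because for $i=k$ we have
$\gamma=j-h>8k>h+3k$.

In part 3 we have $\gamma=j-h$. Lemma~\ref{lm:forward} applies if $h\geq1$, and
Lemma~\ref{lm:back} applies if $h=0$ and $j\geq3$. The case $(h,j)=(0,1)$ is
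growing, and the cases $h=j$ are balanced.
\end{proof}

\paragraph{Growing reduction principles}
Take finitely many relations, each with a future and a past diamond. For words
$\sigma$ and $\sigma'$ of diamonds, the Sahlqvist axiom $\sigma p\to\sigma'p$
says that the ends of every walk of shape $\sigma$ are also the ends of a walk
of shape $\sigma'$. Call it growing if $\sigma'$ is longer than $\sigma$. Such
axioms include all strictly lengthening grammar rules with converse.

\begin{theorem}
A multimodal tense logic axiomatised by finitely many growing reduction
principles, together with seriality for every future and past diamond, has the
finite model property and is decidable.
\end{theorem}
\begin{proof}
Repeat Section~\ref{sec:grow}, with $\ell\geq1$ a bound on the lengths of the
words. Let $\equiv_n$ and the edges of $\mathfrak M'$ respect each relation
separately, put free edges in every relation, and drop condition
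\eqref{eq:adm}. Case 1 of Lemma~\ref{lm:frame} uses only that the new walk is
longer than the old one. In Case 2, seriality provides real walks of every
shape from every point. The new frame is serial because real edges give edges
between worlds of equal rank. The proof of Theorem~\ref{thm:grow} is unchanged.
\end{proof}

\paragraph{Intuitionistic and bi-intuitionistic logics}
Let $\IK$ be Simpson's intuitionistic modal logic~\cite{Simpson}. We read
intuitionistic formulae in an ordinary Kripke frame classically, with the
exclusion of $B$ from $A$ read as $A\wedge\neg B$.

\begin{theorem}\label{thm:int}
Suppose that $\K\oplus G$ is undecidable. Then so is every set of
bi-intuitionistic tense formulae that contains $\IK\oplus G$ and is classically
valid in all $G$-frames.
\end{theorem}
\begin{proof}
We use the G\"odel--Gentzen translation. Write classical formulae with $\bot$,
$\to$ and $\bx$, and obtain $A^N$ by replacing each atom $p$ with $\neg\neg p$.
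The logic $\IK$ proves $\bx\neg B\leftrightarrow\neg\dia B$. By induction,
every $A^N$ is therefore equivalent in $\IK$ to a negation, so that
$\neg\neg A^N\to A^N$ is provable. Hence the translation preserves the axioms
and rules of $\K$.

An instance of $G$ translates, up to equivalence in $\IK$, to
$\neg\neg\dia^h\bx^iB\to\bx^j\neg\neg\dia^kB$. This follows from $G$, because
its consequent is equivalent to a negation. So $A\in\K\oplus G$ implies
$A^N\in\IK\oplus G$. Conversely, if $A^N$ is valid in all $G$-frames, then
$A\in\K\oplus G$. Thus $A\mapsto A^N$ is a reduction to any set as in the
statement.
\end{proof}

The calculus $\mathbf{LBiKtE}$ of~\cite{GPT10} derives the theorems of $\IK$
and of Ewald's tense logic~\cite{Ewald}, and is sound for classical frames. On
the left of its sequents, $\circ$ and $\bullet$ stand for $\dia$ and
$\blacklozenge$. Add the structural rule
\[
\frac{\circ^k\bullet^iX\ \triangleright\ Y}{\bullet^j\circ^hX\ \triangleright\ Y}\,,
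\]
which is sound in $G$-frames. The modal and residuation rules give
$\circ^k\bullet^i\bx^iA\triangleright\dia^kA$. The new rule turns this into
$\bullet^j\circ^h\bx^iA\triangleright\dia^kA$, from which the same rules derive
$G$. The new rule is closed under substitution, so it is of the kind to which
the cut-elimination argument of~\cite{GPT10} extends. Nevertheless, in every
undecidable case of Theorem~\ref{thm:main}, derivability in this calculus is
undecidable by Theorem~\ref{thm:int}. No choice of propagation rules or loop
checks can then give a complete, terminating search. We make no claim that the
positive results transfer to the intuitionistic logics.

\paragraph{Remaining cases}
All axioms not classified here are unbalanced and have $h+j\geq i+k$. Those
with $i=0$ or $k=0$, which include the weak transitivity axioms, are outside
the scope of our constructions. For each fixed $i,k\geq1$ only finitely many
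remain, all with $\max(h,j)<6(i+k)$. For $i=k=1$ the only one, up to symmetry,
is $\bx p\to\bx\bx\dia p$. Its wires are exactly as long as its forks, so the
argument of Section~\ref{sec:grow} has no room to absorb the error, and neither
scaffold fits.

\end{document}
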